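\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}

\title[Fluctuations of random walk ranges]{A short proof of the phase transition for fluctuations of random walk ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adhikari and Okada on the fluctuations of the graph distance and the number of cut points of the random walk range, in every dimension $d\ge4$. The upper bounds come from a pathwise comparison with the longest loop around a given time. The lower bounds come from correlating the observable with a count of loops. Cut-time gap estimates and capacities are not needed.
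\end{abstract}

\section{Distance and cut points on the random walk range}

Let $(S_n)_{n\ge0}$ be the simple random walk on $\Z^d$ with $d\ge4$. Put $S[a,b]=\{S_r:a\le r\le b\}$, and let $\G[a,b]$ be the graph on $S[a,b]$ with edges $\{S_r,S_{r+1}\}$, $a\le r<b$. The intrinsic geometry of this graph was studied by Burdzy and Lawler \cite{BL}. For $d\ge5$, the distance between its endpoints and the number of its cut points grow linearly; see Croydon \cite{Cr}. For $d=4$ there is a logarithmic correction, determined in the works of Lawler \cite{La92}, Shiraishi \cite{Sh}, and Shiraishi and Watanabe \cite{SW}.

Adhikari and Okada \cite{AO} found that the fluctuations of these quantities change character in dimension six. Later, Adhikari, Okada and Shiraishi \cite{AOS} obtained stable limit laws for the distance in $d=4,5$ through a coupling with long range percolation. Our purpose is to prove the main theorem of \cite{AO} by elementary means.

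We call $r$ a \emph{cut time of $[a,b]$} if $a\le r<b$ and $S[a,r]\cap S[r+1,b]=\emptyset$. Define
\[
X^1[a,b]:=d_{\G[a,b]}(S_a,S_b),\qquad X^2[a,b]:=\#\{\text{cut times of }[a,b]\},
\]
and $X^i_n:=X^i[0,n]$. In \cite{AO} the number of cut points is $X^2[1,n]$. It has the law of $X^2_{n-1}$, and this shift affects none of the statements. We write $X$ for either $X^1$ or $X^2$, and set
\[
\mu_n:=\E X_n,\qquad v_n:=\Var(X_n),\qquad \ol W:=W-\E W .
\]
The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$ and on parameters declared fixed. Throughout, $n$ is large.

The following are Proposition 1.1 and Theorem 1.2 of \cite{AO}, with small refinements in $d=4$ and $d=6$.

\begin{prop}\label{prop}
For $X=X^1$ and for $X=X^2$,
\[
\Var(X_n)\ \begin{cases}
\sim\alpha n & \text{for } d\ge7,\\
\asymp n\log n & \text{for } d=6,\\
\asymp n^{3/2} & \text{for } d=5,\\
\asymp (\E X_n)^2/\log n & \text{for } d=4,
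\end{cases}
\]
where $\alpha\in(0,\infty)$ depends on $d$ and on the choice of $X$.
\end{prop}

\begin{thm}\label{main}
Let $X=X^1$ or $X=X^2$, and let $n\to\infty$.
\begin{enumerate}
\item For $d\ge7$, $\ \ol X_n/\sqrt{\Var(X_n)}\stackrel{d}{\to}\mathcal N(0,1)$.
\item For $d=6$, $\ \ol X_n/\sqrt{\phi(n)}\stackrel{d}{\to}\mathcal N(0,1)$ for a deterministic $\phi(n)\asymp n\log n$. Moreover, $\limsup\phi(n)/\Var(X_n)<1$.
\item For $d=4,5$, $\ \ol X_n/\sqrt{\Var(X_n)}\to0$ in $L^1$, and hence in distribution.
\end{enumerate}
\end{thm}

In $d=4$ it is known that $\E X_n\asymp n(\log n)^{-1/2}$; see \cite{La92} for $X^2$ and \cite[Theorem 1.1]{SW} for $X^1$. The last line of Proposition \ref{prop} therefore reads $\Var(X_n)\asymp n^2/(\log n)^2$. (For $X^1$, this upper bound also appears in \cite{AOS}.) Our proofs do not use these asymptotics of the mean.

We quote only two facts about the walk. With $p_j(x):=\Pp(S_j=x)$, the local central limit theorem \cite[Theorem 1.2.1]{La91} gives
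\begin{equation}\label{lclt}
\sup_x p_j(x)\lesssim (j+1)^{-d/2},\qquad p_{2j}(0)\gtrsim (j+1)^{-d/2}\qquad(j\ge0).
\end{equation}
In $d=4$ we also use the classical intersection bound \cite[Theorem 10.1.1]{LL}
\begin{equation}\label{four}
\Pp\big(S[0,r]\cap S[2r,\infty)\ne\emptyset\big)\lesssim 1/\log r\qquad(r\ge2).
\end{equation}

We now describe the method. As in \cite{AO}, we use Le Gall's dyadic decomposition \cite{LG}, and the task is to understand the cross term $X[a,b]+X[b,c]-X[a,c]$. Three observations do the work.

First, for every path, the cross term is at most twice the length of the longest loop around time $b$. A union bound then replaces the cut-time gap estimate of \cite{AO}. In $d=4$, subadditivity improves this bound by the factor $\mu_n/n$, which replaces their multiscale analysis of capacities.

Second, on the event $\{S_s=S_t\}$ the observable is bounded by its values on $[0,s]$ and $[t,n]$, and these are independent of the event. So $X_n$ is negatively correlated with counts of loops, and the Cauchy--Schwarz inequality gives lower bounds in every dimension.

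Third, in $d=6$ the cross term is nearly uncorrelated with each half of the walk. This gives $v_{2m}-2v_m\asymp m$, so covariances between different dyadic levels never have to be computed.

Several ideas come from earlier work. The critical scale $\sqrt n$ in $d=6$, and the use of second moments at small scales and first moments at large scales, are from \cite{AO}. Shiraishi and Watanabe \cite{SW}, refining \cite{Sh}, estimate the mean cross term in $d=4$ through the longest loop and through sums over blocks. Our Lemmas \ref{path}(iii) and \ref{envelope} are one-sided, pathwise forms of that idea. The approximation by blocks in $d\ge7$ is standard; compare \cite{LG,ASS,MS}. That fluctuations in the number of wasted steps force a positive variance also underlies the backtracking arguments of \cite{ASS,AO}.

\section{Preparations in $d\ge4$}

In this section, we collect the estimates common to all dimensions. Note that $X[a,b]$ is a function of the steps between times $a$ and $b$, has the law of $X_{b-a}$, and is unchanged when the path is reversed. For $a\le b\le c$, let
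\begin{align*}
\Delta(a,b,c)&:=X[a,b]+X[b,c]-X[a,c],\\
L(a,b,c)&:=\max\{t-s:\ a\le s\le b\le t\le c,\ S_s=S_t\}.
\end{align*}

\subsection{The cross term and the longest loop}

\begin{lem}\label{path}
The following hold for every path, with $\Delta=\Delta(a,b,c)$ and $L=L(a,b,c)$.
\begin{enumerate}
\item[(i)] $0\le X^2[a,c]\le X[a,c]\le c-a$.
\item[(ii)] If $a\le s\le t\le c$ and $S_s=S_t$, then $X[a,c]\le X[a,s]+X[t,c]$. In particular, $X$ is subadditive: $\Delta\ge0$.
\item[(iii)] There are $s\in[a,b]$ and $t\in[b,c]$ with $b-s\le L$ and $t-b\le L$ such that $\Delta\le X[s,b]+X[b,t]$. In particular, $\Delta\le2L$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $r$ is a cut time, then $\{S_r,S_{r+1}\}$ is the only edge between $S[a,r]$ and $S[r+1,c]$, and the walk crosses it only once. Every path from $S_a$ to $S_c$ uses all these edges, so $X^2\le X^1$. The other bounds are clear.

(ii) For $X^1$, concatenate two geodesics. For $X^2$, no cut time of $[a,c]$ lies in $[s,t)$, so each one is a cut time of $[a,s]$ or of $[t,c]$.

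(iii) For $X^1$, take a geodesic from $S_a$ to $S_c$ in $\G[a,c]$. Let $x$ be its first vertex in $S[b,c]$, and $y$ its last vertex in $S[a,b]$. The part before $x$ lies in $\G[a,b]$, and the part after $y$ lies in $\G[b,c]$. Hence $x,y\in S[a,b]\cap S[b,c]$, and $y$ does not precede $x$. Write $x=S_s$ with $s\in[a,b]$ and $y=S_t$ with $t\in[b,c]$. Then $b-s\le L$ and $t-b\le L$. If the two parts have lengths $u$ and $u'$, then
\[
X[a,b]\le u+X[s,b],\qquad X[b,c]\le X[b,t]+u',\qquad u+u'\le X[a,c].
\]

For $X^2$, take $s=s_0$ and $t=t_0$, where
\begin{equation}\label{s0}
\begin{aligned}
s_0&:=\min\{s\in[a,b]:S_s\in S[b,c]\},\\
t_0&:=\max\{t\in[b,c]:S_t\in S[a,b]\}.
\end{aligned}
\end{equation}
The cut times $r<s_0$ of $[a,b]$ and the cut times $r\ge t_0$ of $[b,c]$ are cut times of $[a,c]$. The remaining ones are cut times of $[s_0,b]$ and of $[b,t_0]$, respectively.
\end{proof}

\begin{lem}\label{moments}
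Let $m\ge2$ and $c-a\le m$. Up to constant factors, the moments of $L=L(a,b,c)$ are bounded above as follows:
\[
\begin{array}{c|cccc}
 & d=4 & d=5 & d=6 & d\ge7\\ \hline
\E L & m/\log m & m^{1/2} & \log m & 1\\
\E L^2 & m^2/\log m & m^{3/2} & m & m^{1/2}
\end{array}
\]
\end{lem}

\begin{proof}
Let $q\in\{1,2\}$. At most $j+1$ pairs $s\le b\le t$ have $t-s=j$. Hence
\[
\E L^q\le\sum_{j=1}^m j^q(j+1)p_j(0)\lesssim\sum_{j=1}^m j^{q+1-d/2},
\]
which proves the claim for $d\ge5$.

For $d=4$, use $L\le(b-s_0)+(t_0-b)$. If $r<b-s_0\le2r$, then $S[b-2r,b-r]$ meets $S[b,\infty)$ (extend the walk to negative times if $b<2r$). By \eqref{four} with $r=2^j$,
\[
\E(b-s_0)^q\lesssim1+\sum_{1\le j\le\log_2m}2^{jq}/j\lesssim m^q/\log m.
\]
Time reversal gives the same bound for $t_0-b$.
\end{proof}

\subsection{Lower bounds}

Put $g(n):=1$ for $d\ge5$ and $g(n):=\log n$ for $d=4$. By \eqref{lclt}, for each fixed $B$,
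\begin{equation}\label{g}
\sum_{0\le s,t\le Bn}p_{s+t}(0)\lesssim g(n).
\end{equation}
The next lemma is the classical last-intersection argument; cf.\ \cite[Chapter 3]{La91}.

\begin{lem}\label{mean}
We have $\mu_n\gtrsim n/g(n)$.
\end{lem}

\begin{proof}
Let $S'$ be an independent copy of $S$, and let $q:=\Pp(S[0,n]\cap S'[1,n]=\emptyset)$. Reversing the walk before time $r$ shows that each $r<n$ is a cut time of $[0,n]$ with probability at least $q$. Thus $\mu_n\ge nq$ by Lemma \ref{path}(i).

Fix an integer $B$. Among the pairs $(s,t)\in[0,Bn+n]^2$ with $S_s=S'_t$, which include $(0,0)$, choose one with $t$ maximal. Either $\max(s,t)>Bn$, or $S[s,s+n]\cap S'[t+1,t+n]=\emptyset$. A union bound and the Markov property give
\[
1\le 2n\sum_{j>Bn}p_j(0)+q\sum_{s,t\le Bn}p_{s+t}(0).
\]
The first term is $O(1/B)$, so it is below $1/2$ for a suitable $B$. Now apply \eqref{g}.
\end{proof}

The variables $X[0,s]$ and $X[t,n]$ are independent of the event $\{S_s=S_t\}$. So Lemma \ref{path}(ii) gives
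\begin{equation}\label{shortcut}
\E\big[X_n1\{S_s=S_t\}\big]\le(\mu_s+\mu_{n-t})\,\Pp(S_s=S_t),\qquad 0\le s\le t\le n .
\end{equation}
Fix $\delta\in(0,1/4]$, and count the loops joining the two ends of the walk:
\[
J:=\#\{(s,t):\ 0\le s\le\delta n,\ (1-\delta)n\le t\le n,\ S_s=S_t\}.
\]
By \eqref{lclt}, and by summing \eqref{shortcut},
\begin{equation}\label{XJ}
\E J\asymp n^{2-d/2},\qquad \E[X_nJ]\le2\max_{s\le\delta n}\mu_s\cdot\E J .
\end{equation}

\begin{lem}\label{test}
Every square-integrable random variable $W$ satisfies
\begin{equation}\label{W}
\E W^2\gtrsim\frac{n^{2-d/2}}{g(n)}\Big(\frac{\E[WJ]}{\E J}\Big)^2 .
\end{equation}
In particular, if $\max_{s\le\delta n}\mu_s\le\mu_n/4$, then $v_n\gtrsim\mu_n^2\,n^{2-d/2}/g(n)$.
\end{lem}

\begin{proof}
If $(s,t)$ and $(s',t')$ are both counted by $J$, then $S_s-S_{s'}=S_t-S_{t'}$. This event has probability $p_{|s-s'|+|t-t'|}(0)$, and depends only on the first and last $\lfloor\delta n\rfloor$ steps. Given those steps, the event $S_s=S_t$ prescribes the sum of the other steps, of which there are at least $n/2$. Hence \eqref{lclt} and \eqref{g} give
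\[
\E J^2\lesssim n^2\cdot n^{-d/2}\,g(n).
\]
Now \eqref{W} follows from the Cauchy--Schwarz inequality. For the last claim take $W=\ol X_n$, for which \eqref{XJ} gives $\E[WJ]\le-\frac12\mu_n\E J$.
\end{proof}

\subsection{The dyadic decomposition}

Let $K:=\lceil\log_2n\rceil$. For $0\le k\le K$, cut $[0,n]$ at the multiples of $2^k$, and let $Y_k$ be the sum of the values of $X$ on the resulting blocks. Then $Y_0=n$ and $Y_K=X_n$. With $R_j:=Y_{j-1}-Y_j\ge0$, we have
\begin{equation}\label{dyadic}
X_n=Y_k-\sum_{j=k+1}^KR_j .
\end{equation}
Each $R_j$ is a sum of at most $2n2^{-j}$ independent cross terms $\Delta$, on intervals of length at most $2^j$. Taking maxima over these terms, we get
\begin{equation}\label{R}
\|\ol R_j\|_1\le2\E R_j\lesssim n2^{-j}\max\E\Delta,\qquad
\|\ol R_j\|_2\lesssim(n2^{-j})^{1/2}\max\|\Delta\|_2 .
\end{equation}
Since $0\le\Delta\le2L$, Lemma \ref{moments} bounds the right-hand sides. Finally, write $w_k:=v_{2^k}/2^k$.

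\section{The central limit theorem for $d\ge7$}

Here \eqref{R} gives $\|\ol R_j\|_2\lesssim\sqrt n\,2^{-j/4}$. Hence
\begin{equation}\label{approx}
\|\ol X_n-\ol Y_k\|_2\le C\sqrt n\,2^{-k/4},\qquad0\le k\le K.
\end{equation}
For fixed $k$, the variable $Y_k$ is a sum of $\lfloor n/2^k\rfloor$ independent copies of $X_{2^k}$ and one bounded term. So, as $n\to\infty$,
\begin{equation}\label{iid}
\Var(Y_k)/n\to w_k,\qquad \ol Y_k/\sqrt n\stackrel{d}{\to}\mathcal N(0,w_k).
\end{equation}

\subsection{The variance}

\begin{proof}[Proof of Proposition \ref{prop} for $d\ge7$]
By \eqref{approx} and \eqref{iid}, for every $k$,
\[
\limsup_{n\to\infty}\big|\sqrt{v_n/n}-\sqrt{w_k}\big|\le C2^{-k/4}.
\]
Therefore $v_n/n$ has a finite limit $\alpha$, and $w_k\to\alpha$.

It remains to show that $\alpha>0$. By Lemma \ref{moments}, all cross terms have mean at most some constant $\kappa$. By Lemma \ref{mean}, we can fix an even $r$ with $\mu_r\ge2\kappa+1$. For $0\le s\le n-r$,
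\[
\mu_n\ge\mu_s+\mu_r+\mu_{n-s-r}-2\kappa\ge\mu_s+\mu_{n-s-r}+1 .
\]
With $p:=p_r(0)>0$, inequality \eqref{shortcut} now gives $\Cov(X_n,1\{S_s=S_{s+r}\})\le-p$. Let $N:=\lfloor n/r\rfloor$, and let $I$ be the sum of these indicators over $s=0,r,\dots,(N-1)r$. They are independent, so $\Var(I)\le Np$ and
\[
(Np)^2\le\Cov(X_n,I)^2\le v_n\,Np .
\]
Hence $\alpha\ge p/r>0$.
\end{proof}

\subsection{The limit in distribution}

\begin{proof}[Proof of Theorem \ref{main} for $d\ge7$]
By \eqref{approx} and \eqref{iid}, for every real $\xi$ and every $k$,
\[
\limsup_{n\to\infty}\big|\E e^{\mathrm i\xi\ol X_n/\sqrt n}-e^{-w_k\xi^2/2}\big|\le C|\xi|2^{-k/4}.
\]
Let $k\to\infty$, and use $w_k\to\alpha$ and $v_n\sim\alpha n$.
\end{proof}

\section{Dimension six}

Here \eqref{R} gives
\begin{equation}\label{R6}
\|\ol R_j\|_2\lesssim\sqrt n,\qquad\|\ol R_j\|_1\lesssim nK2^{-j}.
\end{equation}
Summing the first bound over $j$ yields the preliminary estimate
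\begin{equation}\label{crude}
v_n\lesssim n(\log n)^2 .
\end{equation}

\subsection{The variance}

\begin{lem}\label{doubling}
For large $m$, we have $v_{2m}-2v_m\asymp m$.
\end{lem}

\begin{proof}
Let $\Delta:=\Delta(0,m,2m)$ and $\F:=\sigma(S_0,\dots,S_m)$. By independence of the two halves and time reversal,
\[
v_{2m}=2v_m+\Var(\Delta)-4\Cov(X_m,\Delta).
\]

\textit{Part 1: $\Cov(X_m,\Delta)=o(m)$.}
Put $T:=\lceil m^{4/5}\rceil$ and $L':=L(0,m,m+T)$. Let $H$ be the event that $S[0,m]$ meets $S[m+T,2m]$. By Lemma \ref{path},
\[
0\le\Delta\le2L'+4m1_H.
\]
At most $T+1$ pairs $(s,t)$ of each given length compete in the definition of $L'$. So union bounds and \eqref{lclt} give
\begin{align*}
\E L'^2&\le(T+1)\sum_{j\le2m}j^2p_j(0)\lesssim T\log m,\\
\Pp(H\mid\F)&\le(m+1)\sum_{j\ge T}\sup_xp_j(x)\lesssim mT^{-2}.
\end{align*}
Thus $\|\E[\Delta\mid\F]\|_2\lesssim m^{2/5}\sqrt{\log m}$. Since $X_m$ is $\F$-measurable, \eqref{crude} gives
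\[
|\Cov(X_m,\Delta)|\le\sqrt{v_m}\,\|\E[\Delta\mid\F]\|_2\lesssim m^{9/10}(\log m)^{3/2}.
\]

\textit{Part 2: $\Var(\Delta)\asymp m$.}
Lemma \ref{moments} gives $\E\Delta^2\lesssim m$ and $\E\Delta\lesssim\log m$, so it suffices to show $\E\Delta^2\gtrsim m$. By Lemma \ref{mean}, fix $\delta\in(0,1/4]$ with $\mu_m\ge8\delta m$ for large $m$, and define $J$ with $n=2m$. By \eqref{XJ} and $\mu_s\le s$,
\[
\E[X_{2m}J]\le4\delta m\,\E J.
\]
Every pair counted by $J$ has $s\le m$ and $t\ge3m/2$. Hence $\E[J\mid\F]\lesssim m^2m^{-3}\lesssim\E J$, and
\[
\E[X_mJ]=\mu_m\E J+\E\big[\ol X_m\,\E[J\mid\F]\big]\ge(\mu_m-C\sqrt{v_m})\,\E J.
\]
Since $\Delta\ge X_m-X_{2m}$ and $\sqrt{v_m}=o(m)$, we obtain $\E[\Delta J]\ge\delta m\,\E J$ for large $m$. Now \eqref{W} gives $\E\Delta^2\gtrsim m^{-1}m^2=m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop} for $d=6$]
By Lemma \ref{doubling}, for large $k$,
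\begin{equation}\label{w}
w_{k+1}-w_k\asymp1,\qquad\text{and hence}\qquad w_k\asymp k.
\end{equation}
Using \eqref{crude} for the last, incomplete block, we have
\begin{equation}\label{VarY}
\Var(Y_k)=nw_k+O(2^kk^2).
\end{equation}
Take $k=K-\lceil2\log_2K\rceil$. Then $\Var(Y_k)\sim nw_K$, while $\|\ol X_n-\ol Y_k\|_2\lesssim\sqrt n\log K$ by \eqref{R6}. Therefore $v_n\sim nw_K\asymp n\log n$.
\end{proof}

\subsection{The limit in distribution}

\begin{proof}[Proof of Theorem \ref{main} for $d=6$]
Take $k=\lfloor K/2\rfloor$, so that $2^k\asymp\sqrt n$, and set $\phi(n):=nw_k$. By \eqref{w} and $v_n\sim nw_K$, we have $\phi(n)\asymp n\log n$ and $\limsup\phi(n)/v_n<1$.

The variable $\ol Y_k$ is a sum of independent centered terms, each bounded by $2^k=o(\sqrt{\phi(n)})$. Its variance is asymptotic to $\phi(n)$ by \eqref{VarY}. The Lindeberg--Feller theorem gives $\ol Y_k/\sqrt{\phi(n)}\stackrel{d}{\to}\mathcal N(0,1)$.

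For the remainder, use the first bound in \eqref{R6} when $j\le k+\log_2K$, and the second bound otherwise:
\[
\|\ol X_n-\ol Y_k\|_1\lesssim\sum_{j>k}\min\{\sqrt n,\ nK2^{-j}\}\lesssim\sqrt n\log K=o\big(\sqrt{\phi(n)}\big).\qedhere
\]
\end{proof}

\section{The degenerate limit in dimension five}

\begin{proof}[Proof of Proposition \ref{prop} and Theorem \ref{main} for $d=5$]
Here \eqref{R} gives $\|\ol R_j\|_2\lesssim\sqrt n\,2^{j/4}$ and $\|\ol R_j\|_1\lesssim n2^{-j/2}$. By \eqref{dyadic} with $k=0$,
\[
\sqrt{v_n}\lesssim\sum_{j\le K}\sqrt n\,2^{j/4}\lesssim n^{3/4},\qquad
\|\ol X_n\|_1\lesssim\sum_{j\le K}\min\{\sqrt n\,2^{j/4},\ n2^{-j/2}\}\lesssim n^{2/3}.
\]
By Lemma \ref{mean}, fix $\delta\in(0,1/4]$ with $\mu_n\ge4\delta n$ for large $n$. Since $\mu_s\le s$, Lemma \ref{test} gives $v_n\gtrsim n^{3/2}$. Hence $v_n\asymp n^{3/2}$, and $\|\ol X_n\|_1/\sqrt{v_n}\lesssim n^{-1/12}$.
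\end{proof}

\section{The degenerate limit in dimension four}

In this section, we write $\ell:=\log n$ and $\theta_k:=\mu_{2^k}/2^k\le1$. For fixed $A>0$, let $k(A):=\lfloor\log_2(n\ell^{-A})\rfloor$. There are $O(\log\ell)$ levels $j$ with $k(A)<j\le K$, and they all satisfy $j\asymp\ell$. From Lemma \ref{mean} and $0\le X[a,b]\le b-a$, we have
\begin{equation}\label{basic}
\mu_n\gtrsim n/\ell,\qquad\E Y_k=n\theta_k+O(2^k),\qquad\|\ol Y_k\|_2\lesssim\sqrt{n2^k}.
\end{equation}

\subsection{Upper bounds on the cross terms}

The bound $\Delta\le2L$ is too weak here, because $\mu_n$ is much smaller than $n$. Subadditivity recovers the missing factor.

\begin{lem}\label{envelope}
Let $2^h\le n$. There is a random variable $Z\ge0$ with $\|Z\|_2\lesssim\sqrt{n2^h}$ such that
\[
\Delta(a,b,c)\le2\theta_hL(a,b,c)+2Z\qquad\text{for all }0\le a\le b\le c\le n.
\]
\end{lem}

\begin{proof}
Put $m:=2^h$, and define
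\[
M_u:=\sum_{r=1}^u\big(X[(r-1)m,rm]-\mu_m\big),\qquad Z:=2m+2\max_{0\le u\le n/m}|M_u|.
\]
Doob's inequality gives $\|Z\|_2\lesssim\sqrt{nm}$. Any interval $[s,t]\subset[0,n]$ consists of consecutive complete blocks and at most two pieces of length at most $m$. By subadditivity, $X[s,t]\le\theta_h(t-s)+Z$. Now apply Lemma \ref{path}(iii).
\end{proof}

\begin{lem}\label{blocks}
Fix $A\ge4$, and let $k=k(A)$. Then
\[
0\le\E[Y_k-X_n]\lesssim\mu_n\frac{(\log\ell)^2}{\ell},\qquad\text{and hence}\qquad n\theta_k\sim\mu_n .
\]
\end{lem}

\begin{proof}
Let $h:=k(3A)$ and $\varepsilon:=(\log\ell)/\ell$. The bound $\Delta\le2L$ and Lemma \ref{moments} give $\E R_j\lesssim n/\ell$ for $j>h$. Thus $\E[Y_h-X_n]\lesssim\varepsilon n$, and \eqref{basic} yields
\[
n\theta_h\le\mu_n+C\varepsilon n.
\]
Next use Lemma \ref{envelope}, for which $\|Z\|_2\lesssim n\ell^{-3A/2}$. For $j>k$ it gives
\[
\E R_j\lesssim n2^{-j}\big(\theta_h2^j/\ell+n\ell^{-3A/2}\big).
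\]
Summing over $k<j\le K$, we obtain
\[
\E[Y_k-X_n]\lesssim\varepsilon n\theta_h+n\ell^{-A/2}\lesssim\varepsilon\mu_n+\varepsilon^2n+n\ell^{-2}.
\]
Both claims now follow from \eqref{basic}.
\end{proof}

\subsection{The variance and the limit}

\begin{proof}[Proof of Proposition \ref{prop} and Theorem \ref{main} for $d=4$]
Let $k:=k(4)$. By \eqref{basic}, both $2^k$ and $\|\ol Y_k\|_2$ are $O(n\ell^{-2})$, and hence $O(\mu_n/\ell)$.

By subadditivity, $\mu_s\le\theta_ks+2^k$. So Lemma \ref{blocks} shows that $\max_{s\le n/8}\mu_s\le\mu_n/4$ for large $n$. Lemma \ref{test} with $\delta=1/8$ gives
\[
v_n\gtrsim\mu_n^2/\ell .
\]
On the other hand, by Lemma \ref{blocks},
\[
\|\ol X_n\|_1\le\|\ol Y_k\|_2+2\E[Y_k-X_n]\lesssim\mu_n(\log\ell)^2/\ell .
\]
Thus $\|\ol X_n\|_1/\sqrt{v_n}\lesssim(\log\ell)^2/\sqrt\ell\to0$, which proves the theorem.

It remains to bound $v_n$ from above. Apply Lemma \ref{envelope} with $h:=k(12)$. Then $\|Z\|_2\lesssim n\ell^{-6}$, and $n\theta_h\sim\mu_n$ by Lemma \ref{blocks}. From \eqref{dyadic}, \eqref{R} and Lemma \ref{moments},
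\[
\sqrt{v_n}\lesssim\frac{\mu_n}{\ell}+\sum_{j=k+1}^K(n2^{-j})^{1/2}\Big(\frac{\theta_h2^j}{\sqrt\ell}+\frac n{\ell^6}\Big)
\lesssim\frac{\mu_n}{\sqrt\ell}+\frac n{\ell^4}\lesssim\frac{\mu_n}{\sqrt\ell}.\qedhere
\]
\end{proof}

\begin{rem}
Proposition \ref{prop} and Theorem \ref{main} also hold when $X[a,b]$ is the effective resistance between $S_a$ and $S_b$ in $\G[a,b]$. Only Lemma \ref{path} needs a new proof. Part (i) holds because each cut edge carries the whole current and resistance is at most distance. Part (ii) follows from the triangle inequality and Rayleigh monotonicity.

For (iii), recall \eqref{s0}, and put $U:=S[s_0,b]$ and $V:=S[b,t_0]$. All common vertices of $\G[a,b]$ and $\G[b,c]$ lie in $U\cap V$. Shorting $U\cup V$ therefore gives $X[a,c]\ge\rho+\rho'$, where $\rho$ is the resistance from $S_a$ to $U$ in $\G[a,b]$, and $\rho'$ is the resistance from $V$ to $S_c$ in $\G[b,c]$.

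The unit current from $S_a$ to $U$ vanishes on the edges of $\G[s_0,b]$, and it exits according to a probability measure on $U$. Extend it by the corresponding mixture of the unit currents from $S_s$ to $S_b$ in $\G[s,b]$, $s_0\le s\le b$. Thomson's principle and convexity of the energy give $X[a,b]\le\rho+\max_{s_0\le s\le b}X[s,b]$. In the same way, $X[b,c]\le\rho'+\max_{b\le t\le t_0}X[b,t]$. This proves (iii).
\end{rem}

\end{document}
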